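\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\let\emptyset=\varnothing
\let\phi=\varphi
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\dchi}{\vec{\chi}}
\newcommand{\DK}{\overleftrightarrow{K}}
\newcommand{\cl}{\operatorname{cl}}

\theoremstyle{plain}
\declaretheorem[name=Theorem,numberwithin=section,refname={Theorem,Theorems}]{thm}
\declaretheorem[name=Proposition,sibling=thm,refname={Proposition,Propositions}]{prop}
\declaretheorem[name=Lemma,sibling=thm,refname={Lemma,Lemmas}]{lemma}
\declaretheorem[name=Problem,sibling=thm,refname={Problem,Problems}]{problem}

\title[Subdivisions in digraphs via connectoids]{Subdivisions in digraphs via connectoids:\\ a polynomial bound on the dichromatic number}
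\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e showed that large
dichromatic number forces a subdivision of any prescribed finite digraph.
Their bound is exponential in the number of its edges.

We prove that a polynomial bound suffices. In particular, every digraph of
dichromatic number greater than $1200t^4$ contains a subdivision of the
complete digraph on $t$ vertices.

We also show that, for every infinite cardinal $\kappa$, dichromatic number
greater than $\kappa$ forces a subdivision of the complete digraph on
$\kappa$ vertices. This extends a theorem of Halin to digraphs. Both proofs
are based on the connectoids of Bowler and Reich.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dichromatic number} $\dchi(D)$ of a digraph $D$ is the least number
of colours with which its vertices can be coloured so that no directed cycle
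is monochromatic~\cite{NL}. A \emph{subdivision} of a digraph $F$ arises from
$F$ by replacing its edges with internally disjoint directed paths. The
\emph{complete digraph} $\DK_t$ has $t$ vertices and an edge for every ordered
pair of distinct vertices. If we replace each edge of an undirected graph by
two opposite edges, its chromatic number becomes the dichromatic number of the
resulting digraph. We study the directed form of Haj\'os' problem: how large
must $\dchi(D)$ be to force a subdivision of $\DK_t$ in $D$?

In undirected graphs, chromatic number of order $t^2$ forces a subdivision
of~$K_t$, because average degree of that order already does~\cite{BT,KS}.
Random graphs show that order $t^2/\log t$ is necessary~\cite{EF};
see~\cite{recent} for recent work on the undirected problem. The degree
argument passes to a highly connected subgraph and links prescribed pairs of
vertices there. This approach breaks down in digraphs: Thomassen showed that
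large minimum out-degree does not force a subdivision of~$\DK_3$~\cite{T85},
and that highly connected digraphs need not be $2$-linked~\cite{T91}.

Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACHLMT} proved that
dichromatic number $4^m(n-1)+1$ nevertheless forces a subdivision of every
digraph with $n$ vertices and $m$ edges. For $\DK_t$ this is $2^{O(t^2)}$.
Gishboliner, Steiner and Szab\'o~\cite{GSS} found exact values for several
classes of sparse digraphs and conjectured that $O(t^2)$ is enough
for~$\DK_t$. M\'esz\'aros and Steiner~\cite{MS} obtained a linear bound for
subdivisions of subcubic digraphs. To our knowledge, no polynomial bound, and
indeed no subexponential bound, was known for~$\DK_t$.

First, we show that a polynomial bound holds for every finite digraph:

\begin{restatable}{thm}{FiniteTheorem}\label{thm:finite}
Let $F$ be a finite digraph with $n\geq 1$ vertices and $m$ edges. Then every
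digraph $D$ with $\dchi(D)>1200(n+m)^2$ contains a subdivision of $F$. In
particular, every digraph $D$ with $\dchi(D)>1200t^4$ contains a subdivision
of $\DK_t$.
\end{restatable}

\noindent
Hence the dichromatic number needed to force a subdivision of $\DK_t$ lies
between $\Omega(t^2/\log t)$ and $O(t^4)$. We do not obtain the conjectured
quadratic bound.

Second, we solve the problem for infinite complete digraphs. Halin~\cite{Halin}
proved that a graph whose chromatic number exceeds an infinite cardinal
$\kappa$ contains a subdivision of $K_\kappa$. Digraphs of uncountable
dichromatic number were studied by Soukup~\cite{Soukup} and by
Jo\'o~\cite{Joo}, who showed that they can avoid all short directed cycles. We
prove that Halin's theorem holds for digraphs without any loss:

\begin{restatable}{thm}{InfiniteTheorem}\label{thm:infinite}
Let $\kappa$ be an infinite cardinal. Then every digraph $D$ with
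$\dchi(D)>\kappa$ contains a subdivision of $\DK_\kappa$.
\end{restatable}

\noindent
The inequality has to be strict, as the disjoint union of all finite complete
digraphs shows for $\kappa=\aleph_0$.

Our starting point is the work of Bowler and Reich~\cite{BR} on normal trees of
\emph{connectoids}. They retain only one feature of connectivity, namely that
intersecting connected sets have a connected union. They then remove connected
parts one after another and recurse into components that have small adhesion
to what has been removed. For \cref{thm:finite} we apply this idea to a
connectoid that depends on the colouring constructed so far. Either we can
remove a further part that is adjacent to many earlier parts, or the strongly
connected sets adjacent to few earlier parts form a connectoid. In the second
case, the components of this connectoid have bounded adhesion and can be
coloured independently, even if they lie in a common strong component of the
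remaining digraph. For \cref{thm:infinite} we follow the scheme
of~\cite[Sections~8 and~9]{BR}: we exhaust the ground set by a continuous chain
of smaller sets and apply induction to their torsos.

We use several further ideas from the literature. \cref{lem:ear} is due to
M\'esz\'aros and Steiner~\cite{MS}. Choosing a connected set adjacent to all
earlier sets that are still relevant is a technique of Reed and
Seymour~\cite{RS}. Finding high connectivity through a minimal partial
colouring that fails to extend goes back to~\cite{AKTSS}; see also~\cite{GN}.
The digraph $D^*$ in \cref{sec:infinite} is a directed version of the closure
operation in Halin's theory of simplicial decompositions, for which
see~\cite{DiestelDecomp}.

We collect basic facts about connected sets and their colourings in
\cref{sec:prelims}. In \cref{sec:parts} we find subdivisions in highly
connected families of parts, and in \cref{sec:extension} we give two ways of
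reducing a colouring problem to smaller ones. We prove \cref{thm:finite} in
\cref{sec:finite} and \cref{thm:infinite} in \cref{sec:infinite}.
\cref{sec:problems} contains two open problems.

\section{Preliminaries}\label{sec:prelims}

Digraphs have no loops or parallel edges, but may contain both $xy$ and $yx$.
Paths, walks and cycles in digraphs are directed, and cycles of length two are
allowed. We write $[k]:=\{1,\dots,k\}$. An undirected graph is
\emph{$r$-connected} if it has more than $r$ vertices and stays connected when
fewer than $r$ vertices are deleted.

Let $D$ be a digraph and $W\subseteq V(D)$. A colouring of $W$ is
\emph{acyclic} if no cycle in $D[W]$ is monochromatic, and we abbreviate
$\dchi(D[W])$ to $\dchi(W)$.

\subsection{Connectoids}
A connectoid on a set $S$ is specified by a family $\cF$ of finite subsets of
$S$ that contains the empty set and all singletons, and that contains the union
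of any two intersecting members~\cite{BR}. For finite $S$, the maximal nonempty
members of $\cF$ are the \emph{components} of the connectoid. Two maximal
members that intersect are equal, so we have:

\begin{prop}\label{prop:components}
The components of a connectoid on a finite set $S$ partition $S$, and every
nonempty member of $\cF$ is contained in one of them. \qed
\end{prop}

We call a nonempty set $U\subseteq V(D)$ \emph{connected} if $D[U]$ is strongly
connected. The finite connected sets, together with $\emptyset$, specify a
connectoid on $V(D)$. The vertex set of every cycle is connected.

A vertex $v$ is \emph{attached} to a set $B\subseteq V(D)$ if $v\notin B$ and
$v$ has both an in-neighbour and an out-neighbour in $B$. A set $U$
\emph{touches} $B$ if some vertex of $U$ is attached to $B$.

\subsection{Connected sets of small dichromatic number}

\begin{prop}\label{prop:connector}
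Let $U$ be a finite connected set and let $\emptyset\neq A\subseteq U$. Then
there is a connected set $U'$ with $A\subseteq U'\subseteq U$ and
$\dchi(U')\leq 2|A|$.
\end{prop}

\begin{proof}
Write $A=\{a_1,\dots,a_k\}$ and set $a_{k+1}:=a_1$. For $i\in[k]$ let $P_i$ be a
shortest path from $a_i$ to $a_{i+1}$ in $D[U]$. Then
$U':=\bigcup_{i\in[k]}V(P_i)$ is connected.

Colour the vertices of $P_i$ alternately with two colours. Given a cycle in
$D[V(P_i)]$, let $w$ be its vertex that comes first on $P_i$. As $P_i$ is a
shortest path, the successor of $w$ on the cycle is its successor on $P_i$, so
the cycle is not monochromatic. Hence $\dchi(V(P_i))\leq2$ for all $i$, and
$\dchi(U')\leq2k$.
\end{proof}

The next lemma comes from the proof of the main result of~\cite{MS}. We include
the argument, since we need it for more than two colours.

\begin{lemma}\label{lem:ear}
Let $p\geq2$, let $W\subseteq V(D)$ be finite, and let $B$ be
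inclusion-wise maximal among the connected subsets of $W$ of dichromatic number
at most $p$. Then every cycle in $D[W]$ that meets both $B$ and $W\setminus B$
contains a vertex attached to $B$.
\end{lemma}

\begin{proof}
Assume that some such cycle $C$ contains no vertex attached to $B$. The digraph
$D[V(C)\setminus B]$ contains a path $w_1\dots w_\ell$ such that $w_1$ has an
in-neighbour in $B$ and $w_\ell$ has an out-neighbour in $B$. Choose a shortest
such path. Since $w_1$ is not attached to $B$, we have $\ell\geq2$. By
minimality,
\begin{enumerate}[label=(\roman*)]
\item no $w_j$ with $j>1$ has an in-neighbour in $B$,
\item no $w_j$ with $j<\ell$ has an out-neighbour in $B$, and
\item there is no edge $w_iw_j$ with $j>i+1$.
\end{enumerate}
The set $B':=B\cup\{w_1,\dots,w_\ell\}$ is connected. Take an acyclic colouring
of $B$ with colours from $[p]$ and extend it to $B'$ by colouring
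$w_1,\dots,w_\ell$ alternately with $1$ and $2$.

Consider a cycle in $D[B']$ that is not contained in $D[B]$. If it meets $B$,
then it contains $w_1$ by~(i), and hence the edge $w_1w_2$ by~(ii) and~(iii).
If it avoids $B$, then by~(iii) it contains the edge $w_jw_{j+1}$, where $j$ is
the least index occurring on it. In neither case is it monochromatic. Thus
$\dchi(B')\leq p$, contrary to the maximality of $B$.
\end{proof}

\subsection{Linkages}
The only substantial result that we use without proof concerns undirected
graphs.

\begin{thm}[Thomas and Wollan~\cite{TW}]\label{thm:linked}
Let $m\geq1$, let $G$ be a finite $10m$-connected graph and let
$s_1,t_1,\dots,s_m,t_m$ be distinct vertices of $G$. Then $G$ contains pairwise
disjoint paths $P_1,\dots,P_m$ such that $P_i$ joins $s_i$ to $t_i$.
\end{thm}

\section{Highly connected families of parts}\label{sec:parts}

Throughout \cref{sec:parts,sec:extension,sec:finite} we fix a finite digraph
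$F$ with $n\geq1$ vertices and $m$ edges, and we set
\[
r:=10(n+m),\qquad k:=3r,\qquad p:=4r.
\]
Until the final proof of \cref{sec:finite}, $D$ is a finite digraph that
contains no subdivision of~$F$.

A \emph{family of parts} is a set $\cB$ of pairwise disjoint connected subsets
of $V(D)$, which we call its \emph{parts}. Let $G(\cB)$ be the undirected graph
on $\cB$ in which two parts are adjacent if $D$ has edges between them in both
directions. The union of the parts along a path in $G(\cB)$ is connected.
Moreover, if one part touches another, then the two are adjacent.

We call a vertex of $D$ \emph{heavy} for $\cB$ if it is attached to at least
$r$ parts of $\cB$. A heavy vertex may itself lie in a part.

\begin{lemma}\label{lem:heavy}
Let $\cB$ be a family of parts such that $G(\cB)$ is $r$-connected. Then fewer
than $n$ vertices of $D$ are heavy for $\cB$.
\end{lemma}

\begin{proof}
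Assume that there are distinct heavy vertices $x_u$ for $u\in V(F)$. We may
assume that $m\geq1$, as otherwise these vertices already form a copy of $F$.
Let $\cB'$ consist of the parts that contain none of the vertices $x_u$. We
have discarded at most $n$ parts and $r-n\geq10m$. So $G(\cB')$ is
$10m$-connected, and every $x_u$ is attached to at least $10m$ parts of $\cB'$.

We can therefore greedily choose $2m$ distinct parts $B_e,B'_e\in\cB'$, for
$e\in E(F)$, such that for each edge $e=uv$ the vertex $x_u$ is attached to
$B_e$ and the vertex $x_v$ is attached to~$B'_e$. By \cref{thm:linked}, there
are pairwise disjoint paths $P_e$ in $G(\cB')$ such that $P_e$ joins $B_e$
to~$B'_e$. Let $Y_e$ be the union of the parts on $P_e$. The sets $Y_e$ are
connected, pairwise disjoint, and contain no vertex $x_u$.

For $e=uv$, the set $Y_e$ contains an out-neighbour of $x_u$ and an
in-neighbour of $x_v$. Hence $D$ has a path from $x_u$ to $x_v$ whose inner
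vertices lie in $Y_e$. These paths form a subdivision of $F$, a contradiction.
\end{proof}

\section{Extension of colourings}\label{sec:extension}

We colour $D$ with the set $[k]\times[p]$. The \emph{palette} of the colour
$(c,i)$ is $c$. Each part will be coloured from a single palette, and the
vertices attached to it that are coloured later will avoid this palette.

Formally, a \emph{configuration} is a triple $(W,\cB,\pi)$ in which
$W\subseteq V(D)$, $\cB$ is a family of parts disjoint from $W$, and
$\pi\colon\cB\to[k]$ is any map. For $c\in[k]$ we set
\[
W_c:=\{v\in W\colon v\text{ is attached to no }B\in\cB\text{ with }\pi(B)=c\}.
\]
A \emph{solution} of the configuration is an acyclic colouring
$\phi\colon W\to[k]\times[p]$ such that, for all $c\in[k]$, every vertex whose
colour has palette $c$ lies in $W_c$. If a solution exists, the configuration
is \emph{solvable}. For $U\subseteq W$, let $\cB_U$ be the set of parts of
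$\cB$ that $U$ touches. Note that
\begin{equation}\label{eq:palette}
\text{if $U\subseteq W$ and $|\cB_U|<k$, then $U\subseteq W_c$ for some $c\in[k]$.}
\end{equation}

\subsection{Adding a part}

\begin{lemma}\label{lem:add}
Let $(W,\cB,\pi)$ be a configuration, let $c\in[k]$, and let $U\subseteq W_c$ be
a connected set with $\dchi(U)\leq p$. Then there is a connected set $B$ with
$U\subseteq B\subseteq W_c$ such that the following holds, where $\pi'$ extends
$\pi$ by $\pi'(B):=c$. If $(W\setminus B,\cB\cup\{B\},\pi')$ is solvable, then
so is $(W,\cB,\pi)$.
\end{lemma}

\begin{proof}
Extend $U$ to a set $B$ that is maximal among the connected subsets of $W_c$ of
dichromatic number at most $p$. Given a solution of
$(W\setminus B,\cB\cup\{B\},\pi')$, extend it to $W$ by an acyclic colouring of
$B$ with colours from $\{c\}\times[p]$. For every palette $c'$, the vertices
with palette $c'$ then lie in $W_{c'}$.

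Suppose that some cycle in $D[W]$ is monochromatic. It meets both $B$ and
$W\setminus B$. Hence its colour has palette $c$, and it lies in $D[W_c]$. By
\cref{lem:ear}, applied to $W_c$, it contains a vertex attached to $B$. This
vertex lies in $W\setminus B$ and has palette $c=\pi'(B)$, which is impossible
in a solution of $(W\setminus B,\cB\cup\{B\},\pi')$.
\end{proof}

\subsection{Decomposition into components of small adhesion}
We say that a partition $\cU$ of $W$ \emph{splits} the configuration
$(W,\cB,\pi)$ if, for every $c\in[k]$, each connected subset of $W_c$ is
contained in a member of $\cU$. For example, the partition into the strong
components of $D[W]$ splits every configuration on $W$. For $U\subseteq W$, the
\emph{restriction} of the configuration to $U$ is
$(U,\cB_U,\pi{\restriction}\cB_U)$.

\begin{lemma}\label{lem:split}
Suppose that $\cU$ splits a configuration $(W,\cB,\pi)$. If the restriction to
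every member of $\cU$ is solvable, then $(W,\cB,\pi)$ is solvable.
\end{lemma}

\begin{proof}
Let $\phi$ be the union of solutions of these restrictions. A vertex of
$U\in\cU$ is attached to no part of $\cB\setminus\cB_U$. So every vertex whose
colour has palette $c$ lies in $W_c$. The vertex set of a monochromatic cycle
would therefore be a connected subset of some $W_c$, and would thus lie in a
single member of $\cU$. But $\phi$ is acyclic on each member of $\cU$.
\end{proof}

The following lemma is the central step. It produces a splitting partition from
an auxiliary connectoid.

\begin{lemma}\label{lem:light}
Let $(W,\cB,\pi)$ be a configuration such that
\begin{enumerate}[label=(\alph*)]
\item no vertex of $W$ is heavy for $\cB$, and
\item for every $c\in[k]$, every connected subset of $W_c$ touches fewer than
$r$ parts of $\cB$.
\end{enumerate}
Then there is a partition $\cU$ of $W$ that splits the configuration and
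satisfies $|\cB_U|<r$ for all $U\in\cU$.
\end{lemma}

\begin{proof}
Call a set $U\subseteq W$ \emph{light} if it is connected and $|\cB_U|<r$. We
check that the light sets, together with $\emptyset$, specify a connectoid on
$W$. Singletons are light by~(a). If $U$ and $U'$ are intersecting light sets,
then $U\cup U'$ is connected and
\[
|\cB_{U\cup U'}|=|\cB_U\cup\cB_{U'}|<2r<k.
\]
By~\eqref{eq:palette}, the set $U\cup U'$ is contained in some $W_c$, and so it
is light by~(b).

Let $\cU$ be the set of components of this connectoid. By
\cref{prop:components}, $\cU$ is a partition of $W$ into light sets, and every
light set lies in one of its members. By~(b), this includes every connected
subset of every $W_c$.
\end{proof}

\section{Subdivisions of finite digraphs}\label{sec:finite}

Our induction uses two kinds of configuration. We call $(W,\cB,\pi)$
\begin{itemize}
\item \emph{small} if $|\cB|<2r$ and fewer than $r$ parts of $\cB$ are
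non-adjacent in $G(\cB)$ to some other part, and
\item \emph{large} if $G(\cB)$ is $r$-connected and every vertex of $W$ is
attached to at most $2r+h$ parts of $\cB$, where $h$ is the number of vertices
in $V(D)\setminus W$ that are heavy for $\cB$.
\end{itemize}
Every configuration with $|\cB|<r$ is small, and so is every restriction of a
small configuration.

\begin{lemma}\label{lem:solvable}
Every small configuration and every large configuration is solvable.
\end{lemma}

\begin{proof}
Assume not. Among all unsolvable configurations that are small or large, choose
$(W,\cB,\pi)$ with $|W|$ minimum and, subject to this, with $|\cB|$ minimum.
Then $W\neq\emptyset$.

We distinguish four cases. In each of the first three we apply \cref{lem:add}
to obtain a new part $B$, and we show that the configuration
$(W\setminus B,\cB\cup\{B\},\pi')$ is small or large. That configuration is
then solvable by the minimality of $|W|$. Hence $(W,\cB,\pi)$ is solvable by
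\cref{lem:add}, which is a contradiction.

\begin{description}[leftmargin=0pt,itemsep=1ex]
\item[Case 1: the configuration is small]
By \cref{lem:split}, the restriction to the vertex set of some strong component
of $D[W]$ is unsolvable. This restriction is small, so by minimality it equals
$(W,\cB,\pi)$. In other words, $W$ is connected and touches every part of
$\cB$.

Choose a nonempty set $A\subseteq W$ with $|A|\leq2r$ that touches every part
of $\cB$. By \cref{prop:connector}, there is a connected set $U$ with
$A\subseteq U\subseteq W$ and $\dchi(U)\leq4r=p$. Since $|\cB|<k$, we have
$U\subseteq W_c$ for some $c$ by~\eqref{eq:palette}. Let $B\supseteq U$ be given
by \cref{lem:add}.

The new part $B$ is adjacent to every part of $\cB$. So there are still fewer
than $r$ parts that are non-adjacent to some other part. If
$|\cB\cup\{B\}|<2r$, the new configuration is small. Otherwise it has exactly
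$2r$ parts, more than $r$ of which are adjacent to all others. Then
$G(\cB\cup\{B\})$ is $r$-connected, and no vertex is attached to more than $2r$
parts. Thus the new configuration is large.

\item[Case 2: the configuration is large and some $v\in W$ is heavy for $\cB$]
Let $h$ be as in the definition of a large configuration. By \cref{lem:heavy}
we have $h<n$. Hence $v$ is attached to at most $2r+h<k$ parts, and $v\in W_c$
for some $c$ by~\eqref{eq:palette}. Let $B$ be given by \cref{lem:add} for
$U:=\{v\}$.

As $v$ is heavy, $B$ is adjacent to at least $r$ parts of $\cB$. Adding a
vertex with at least $r$ neighbours preserves $r$-connectedness, so
$G(\cB\cup\{B\})$ is $r$-connected. Every vertex that is heavy for $\cB$ is
heavy for $\cB\cup\{B\}$, and $v\in W\cap B$. So at least $h+1$ vertices outside
$W\setminus B$ are heavy for $\cB\cup\{B\}$. Each vertex of $W\setminus B$ is
attached to at most $2r+h+1$ parts of $\cB\cup\{B\}$. Thus the new
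configuration is large.

\item[Case 3: the configuration is large, and (a) of \cref{lem:light} holds
but (b) fails]
There are $c\in[k]$ and a connected set $U_0\subseteq W_c$ that touches at
least $r$ parts. Choose $A\subseteq U_0$ with $|A|\leq r$ that touches at least
$r$ parts. By \cref{prop:connector}, there is a connected set $U$ with
$A\subseteq U\subseteq U_0$ and $\dchi(U)\leq2r\leq p$. Let $B\supseteq U$ be
given by \cref{lem:add}.

Again $B$ is adjacent to at least $r$ parts of $\cB$, so $G(\cB\cup\{B\})$ is
$r$-connected. Since no vertex of $W$ is heavy for $\cB$, each vertex of
$W\setminus B$ is attached to at most $r$ parts of $\cB\cup\{B\}$. Thus the new
configuration is large.

\item[Case 4: the configuration is large, and both (a) and (b) of
\cref{lem:light} hold]
Let $\cU$ be the partition provided by \cref{lem:light}. For every $U\in\cU$ we
have $|\cB_U|<r$, so the restriction to $U$ is small. Moreover, $|U|\leq|W|$,
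and $|\cB_U|<r<|\cB|$ because $G(\cB)$ is $r$-connected. By minimality, all
these restrictions are solvable. Then $(W,\cB,\pi)$ is solvable by
\cref{lem:split}, a contradiction. \qedhere
\end{description}
\end{proof}

Our first theorem follows.

\FiniteTheorem*

\begin{proof}
Let $D$ be a digraph without a subdivision of $F$. If $D$ is finite, then the
configuration $(V(D),\emptyset,\emptyset)$ is small, and hence solvable by
\cref{lem:solvable}. Therefore
\[
\dchi(D)\leq kp=12r^2=1200(n+m)^2 .
\]
If $D$ is infinite, this bound holds for all its finite subdigraphs. Since
cycles are finite, it holds for $D$ by compactness. For $F=\DK_t$ we have
$n+m=t^2$, which gives the second assertion.
\end{proof}

\section{Subdivisions of infinite complete digraphs}\label{sec:infinite}

In this section, $\kappa$ is an infinite cardinal and $D$ is an arbitrary
digraph. We define a digraph $D^*$ on $V(D)$ as follows. For distinct vertices
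$x$ and $y$, let $xy$ be an edge of $D^*$ if, for every
$X\subseteq V(D)\setminus\{x,y\}$ with $|X|<\kappa$, there is a path from $x$
to $y$ in $D-X$. Note that $D\subseteq D^*$.

\begin{prop}\label{prop:clique}
If $D^*$ contains $\DK_\kappa$ as a subdigraph, then $D$ contains a subdivision
of $\DK_\kappa$.
\end{prop}

\begin{proof}
Let $U$ be the vertex set of a copy of $\DK_\kappa$ in $D^*$. We proceed in
$\kappa$ steps. In step $\alpha$ we first pick a vertex $u_\alpha\in U$ that has
not yet been used. Then, for each $\beta<\alpha$ in turn, we pick a path from
$u_\beta$ to $u_\alpha$ and a path from $u_\alpha$ to $u_\beta$ in $D$, each
time avoiding all previously used vertices other than $u_\alpha$ and $u_\beta$.

Throughout step $\alpha$, the set of used vertices is finite if $\alpha$ is
finite, and has size at most $|\alpha|$ otherwise. So it has size less than
$\kappa$, and all choices are possible. The chosen paths form the required
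subdivision.
\end{proof}

\subsection{Closed sets and their torsos}
For every ordered pair $(x,y)$ of distinct vertices with $xy\notin E(D^*)$, fix
a set $X_{xy}\subseteq V(D)\setminus\{x,y\}$ with $|X_{xy}|<\kappa$ that meets
every path from $x$ to $y$ in $D$. We call $M\subseteq V(D)$ \emph{closed} if
$X_{xy}\subseteq M$ for all such pairs with $x,y\in M$. The next proposition
says that, for closed $M$, the digraph $D^*[M]$ records all connections through
the complement of $M$. It will serve as the torso at $M$.

\begin{prop}\label{prop:torso}
Let $M$ be closed and let $x,y\in M$ be distinct. If $D^*$ contains a walk from
$x$ to $y$ with no inner vertex in $M$, then $xy\in E(D^*)$.
\end{prop}

\begin{proof}
Otherwise $X_{xy}$ is defined and is a subset of $M\setminus\{x,y\}$, so the
walk avoids it. By the definition of $D^*$, we can replace each edge of the walk
with a path in $D-X_{xy}$. This yields a walk, and hence a path, from $x$ to $y$
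in $D-X_{xy}$, contrary to the choice of~$X_{xy}$.
\end{proof}

\begin{prop}\label{prop:chain}
Let $M$ be closed with $\lambda:=|M|>\kappa$. Then $M$ is the union of an
increasing sequence $(M_i)_{i<\lambda}$ of closed sets of size less than
$\lambda$ such that $M_0=\emptyset$ and $M_i=\bigcup_{j<i}M_j$ for every limit
ordinal $i<\lambda$.
\end{prop}

\begin{proof}
Every $A\subseteq M$ lies in a least closed set $\cl(A)\subseteq M$, which is
obtained by adding the required sets $X_{xy}$ in $\omega$ rounds. Thus
$|\cl(A)|\leq\max(|A|,\kappa)$. Enumerate $M=\{v_j\colon j<\lambda\}$ and set
$M_i:=\cl(\{v_j\colon j<i\})$. The condition at limits holds because the union
of a chain of closed sets is closed.
\end{proof}

\subsection{Colouring the torsos}
We prove a list version of \cref{thm:infinite}, as the induction requires it.

\begin{lemma}\label{lem:lists}
Suppose that $D$ contains no subdivision of $\DK_\kappa$. Let $M$ be closed,
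and let $L(v)$ be a set of $\kappa$ colours for each $v\in M$. Then $D^*[M]$ has
an acyclic colouring $\phi$ with $\phi(v)\in L(v)$ for all $v\in M$.
\end{lemma}

\begin{proof}
We use induction on $\lambda:=|M|$. If $\lambda\leq\kappa$, we enumerate $M$ in
order type $\lambda$ and greedily choose pairwise distinct colours. So let
$\lambda>\kappa$, and let $(M_i)_{i<\lambda}$ be as in \cref{prop:chain}. We
define $\phi$ on $M_i$ by recursion on $i$, keeping it acyclic in $D^*[M_i]$.
At limits, and at the end, we take unions. This preserves acyclicity because
cycles are finite.

Suppose that $\phi$ is defined on $M_i$. For $v\in M_{i+1}\setminus M_i$, let
$A(v)$ be the set of all $x\in M_i$ for which $D^*$ contains a path from $x$ to
$v$ and a path from $v$ to $x$, both of which meet $M_i$ only in $x$. Any two
distinct $x,y\in A(v)$ are joined by a walk from $x$ through $v$ to $y$ with no
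inner vertex in $M_i$. By \cref{prop:torso}, the set $A(v)$ therefore induces a
complete subdigraph of $D^*$. Hence $|A(v)|<\kappa$ by \cref{prop:clique}, and
\[
L'(v):=L(v)\setminus\phi(A(v))
\]
has size $\kappa$. Set $L'(v):=L(v)$ for $v\in M_i$. The induction hypothesis,
applied to the closed set $M_{i+1}$, gives an acyclic colouring of
$D^*[M_{i+1}]$ from the lists $L'$. We extend $\phi$ by the restriction of this
colouring to $M_{i+1}\setminus M_i$.

Assume that $D^*[M_{i+1}]$ now has a monochromatic cycle $C$. Then $C$ meets
both $M_i$ and $M_{i+1}\setminus M_i$. If $C$ has exactly one vertex $x$ in
$M_i$, then $x\in A(v)$ for every other vertex $v$ of $C$. This gives
$\phi(v)\neq\phi(x)$, a contradiction. If $C$ has at least two vertices in
$M_i$, then by \cref{prop:torso} these vertices, in their cyclic order on $C$,
form a cycle in $D^*[M_i]$. This cycle is monochromatic, which is again a
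contradiction.
\end{proof}

\InfiniteTheorem*

\begin{proof}
Suppose that $D$ contains no subdivision of $\DK_\kappa$. Apply
\cref{lem:lists} to the closed set $V(D)$ with $L(v):=\kappa$ for all $v$. Since
$D\subseteq D^*$, we obtain $\dchi(D)\leq\dchi(D^*)\leq\kappa$.
\end{proof}

\section{Open problems}\label{sec:problems}

The bound in \cref{thm:finite} is a product of two linear factors. We need
$O(n+m)$ palettes, and a part that is adjacent to $r$ earlier parts may need
$O(n+m)$ colours from its palette. A positive answer to the following question
would prove the conjecture of Gishboliner, Steiner and Szab\'o.

\begin{problem}
Is there a constant $C$ such that every digraph of dichromatic number greater
than $C(n+m)$ contains a subdivision of every digraph with $n$ vertices and $m$
edges?
\end{problem}

\cref{lem:lists} shows that \cref{thm:infinite} remains true for list
colourings. Our proof of \cref{thm:finite}, on the other hand, relies on all
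vertices having the same palettes available at the start.

\begin{problem}
Is there a polynomial $f$ such that every digraph without a subdivision of
$\DK_t$ has an acyclic colouring from any assignment of lists of size $f(t)$?
\end{problem}

\end{document}
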